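\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bw}{\mathbf{w}}

\title{Invariant games, Beatty sequences and Pisot--Salem slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the pairs of complementary Beatty sequences that are, up to a bounded error, the $P$-positions of a game obtained from a $t$-Wythoff game by adding and deleting finitely many moves. If $\alpha<\beta$ are the two moduli, such a game exists if and only if $\beta/\alpha$ is an algebraic number whose other conjugates lie in the closed unit disc. Thus every Pisot number and every Salem number is the slope of a finitely described game on two heaps, whereas $\sqrt2$ and the transcendental numbers are excluded in this class. The same numbers turn out to be the expansion factors of the fixed points of finite transducers with bounded discrepancy.
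\end{abstract}

\maketitle

\section{Introduction}

Removal games and infinite words are closely related, and this paper uses the relation in both directions. Let $1<\alpha<2<\beta$ satisfy $1/\alpha+1/\beta=1$. Can one write down finitely many rules, in the style of Wythoff's game, so that the $n$-th $P$-position stays at bounded distance from $(\lfloor n\alpha\rfloor,\lfloor n\beta\rfloor)$? We answer this question for every $\alpha$. General background on games can be found in \cite{WW}.

\subsection{Invariant games}
An \emph{invariant game} on two heaps is given by a set $\cM\subseteq\N^2\setminus\{(0,0)\}$ of moves. The players alternately subtract an element of $\cM$ from the position, which must remain in $\N^2$, and a player who cannot move loses. The set $\cP$ of \emph{$P$-positions} is characterized by two properties: no move joins two elements of $\cP$, and every other position has a move into $\cP$. The standard example is the \emph{$t$-Wythoff game} \cite{W,Fra}, with moves
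$$\cW_t=\{(i,0),(0,i)\mid i\ge1\}\cup\{(i,j)\mid i,j\ge 1,\ |i-j|<t\}.$$
Those of the first kind are the \emph{Nim moves}. The $P$-positions are the pairs $(\lfloor n\alpha\rfloor,\lfloor n\beta\rfloor)$ and their mirror images, where $\beta/\alpha=(t+\sqrt{t^2+4})/2$.

Duch\^ene and Rigo \cite{DR} conjectured that every pair of complementary homogeneous Beatty sequences gives the $P$-positions of some invariant game. This was proved by Larsson, Hegarty and Fraenkel \cite{LHF}. The non-homogeneous pairs with this property were characterized, when $B_1\ge3$, by Cassaigne, Duch\^ene and Rigo \cite{CDR}.

\subsection{Finitely many rules}
In these theorems the set of moves is an infinite object computed from the answer: in \cite{CDR} it is $\N^2\setminus(\cP-\cP)$. At the 2011 Banff workshop, Fraenkel asked for short rules. The solutions in \cite{FL,KP} apply to every irrational $\alpha$, but they are not invariant and their rules refer to the Beatty sequences themselves. The invariant games of \cite{LWe} concern a family of quadratic numbers and use infinitely many extra moves. Goldberg and Fraenkel \cite{GF} singled out the finite modifications of $t$-Wythoff. They determined which homogeneous Beatty pairs these games produce exactly, and only quadratic moduli occur.

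\begin{definition}
An invariant game is \emph{of Wythoff type} if its set of moves is symmetric, contains the Nim moves, and differs from some $\cW_t$ by finitely many elements.
\end{definition}

For such games, exact agreement with a Beatty pair is fragile. Adding the knight moves to Wythoff's game destroys it, yet Larsson and W\"astlund \cite{LW2} proved that the $P$-positions remain at bounded distance from the original ones. See also Fraenkel and Peled \cite{FP}. It is therefore natural to pose the inverse problem up to a bounded error, in which case homogeneous and non-homogeneous sequences need not be distinguished. To our knowledge, no slope of degree greater than two was known to occur, and no slope had been excluded.

\subsection{The slopes of games of Wythoff type}
Throughout the paper, $\kappa>1$ is a real number and
$$\alpha=1+1/\kappa,\qquad \beta=1+\kappa,\qquad\text{so that }\kappa=\beta/\alpha.$$

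\begin{theorem}\label{the:main}
The following are equivalent.
\begin{itemize}
\item[(i)] Some game of Wythoff type has $\{(0,0)\}\cup\{(A_n,B_n),(B_n,A_n)\mid n\ge1\}$ as set of $P$-positions, where $(A_n)$ and $(B_n)$ partition $\N_{>0}$, $A_n=n\alpha+O(1)$ and $B_n=n\beta+O(1)$.
\item[(ii)] Some game of Wythoff type has all its $P$-positions at bounded distance from the union of the lines $y=\kappa x$ and $x=\kappa y$.
\item[(iii)] There exists a $\kappa$-self-generating word (Definition~\ref{def:sg}).
\item[(iv)] The number $\kappa$ is algebraic, and its other conjugates have modulus at most $1$.
\end{itemize}
\end{theorem}

In (iv), $\kappa$ need not be an algebraic integer. The algebraic integers satisfying (iv) are the Pisot and Salem numbers, which also appear in Meyer's theorem on harmonious sets \cite{Mey}. For fixed points of primitive morphisms, discrepancy is governed by the eigenvalues of the incidence matrix \cite{Ada}. A transducer has no such matrix, so even the algebraicity of $\kappa$ requires a different argument.

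The implication (i)$\Rightarrow$(ii) is clear. Section~\ref{sec:2} gives the background on words and entropy. In Section~\ref{sec:3}, we pass from games to words, which proves (ii)$\Rightarrow$(iii), and then from words back to games. Section~\ref{sec:4} proves (iii)$\Rightarrow$(iv) by an entropy argument. In Section~\ref{sec:5}, we build the words needed for (iv)$\Rightarrow$(i); most of the work there is caused by conjugates on the unit circle. Examples are given in Section~\ref{sec:6}.

\section{Words and entropy}\label{sec:2}

\subsection{Self-generating words}
For an infinite word $\bw=w_0w_1\cdots$ over a finite alphabet, we write $\bw[i,j)=w_i\cdots w_{j-1}$.

\begin{definition}\label{def:sg}
The word $\bw$ is \emph{$\kappa$-self-generating} if there are states $q_n$ in a finite set and a non-decreasing sequence of integers
$$F(n)=\kappa n+O(1)$$
such that, for all large $n$, the state $q_{n+1}$ and the word $\bw[F(n),F(n+1))$ are fixed functions of $(q_n,w_n)$.
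\end{definition}

In other words, a finite transducer reads $\bw$ and writes $\bw$, and its output length has bounded discrepancy.

\begin{example}\label{exa:rat}
The Fibonacci word is self-generating for the golden ratio. If $\kappa$ is rational, a constant word is $\kappa$-self-generating, with $F(n)=\lfloor\kappa n\rfloor$ and $q_n=\{\kappa n\}$.
\end{example}

\begin{remark}\label{rem:shift}
Deleting the first $k$ letters replaces $F(n)$ by $F(n+k)-k$. So, after deleting a prefix, the rule holds for all $n\ge0$ and $F(n)-\kappa n$ exceeds any prescribed constant.
\end{remark}

\subsection{Conditional entropy}
We use the basic properties of Shannon entropy $H$; see \cite[Chap.~4]{Wal}. Let $(S_i,E_i)_{i\in\Z}$ be a stationary process, with $S_i$ in a finite set, and let $\cE$ be the $\sigma$-algebra generated by all the $E_i$. Since $\cE$ is shift-invariant, the chain rule and martingale convergence give
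\begin{equation}\label{eq:h}
h:=\lim_{b\to\infty}\frac1b H(S_{[0,b)}\mid\cE)=H(S_0\mid S_{<0},\cE).
\end{equation}

\section{From games to words and back}\label{sec:3}

For $p=(x,y)$, set $\Delta(p)=y-x$. The map $\Delta$ is bi-Lipschitz on the union of the half-lines $y=\kappa x$ and $x=\kappa y$ in the first quadrant. Hence points at bounded distance from this union satisfy
\begin{equation}\label{eq:lip}
|p-p'|=O(1+|\Delta(p)-\Delta(p')|).
\end{equation}

\subsection{The word of a game}
The next result puts the dictionary process of \cite{LW2} in a general form.

\begin{theorem}\label{the:word}
In Theorem~\ref{the:main}, (ii) implies (iii).
\end{theorem}

\begin{proof}
By the Nim moves, each $x$ is the first coordinate of at most one $P$-position. Each of the finitely many $P$-positions with first coordinate less than $x$ can be reached from only finitely many $(x,y)$. So there is exactly one, and by symmetry $\cP$ is the graph of an involution $\pi$ of $\N$.

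Call $x$ \emph{upper} if $\pi(x)>x$, and let $w_x$ record whether $x$ is upper. For large $x$, we have $\pi(x)=\kappa x+O(1)$ if $x$ is upper, and $\pi(x)=x/\kappa+O(1)$ otherwise. A run of $k$ non-upper integers is mapped injectively into an interval of length $k/\kappa+O(1)$, so $k$ is bounded. Therefore
$$Y(x):=\max_{x'<x}\pi(x')=\kappa x+O(1).$$
Fix an integer $C$ such that $Y(x+1)-Y(x)\le C$ for all $x$, and $|\pi(x)-Y(x)|\le C$ for upper $x$.

Let $x$ be large and $|y-Y(x)|\le C$. A move from $(x,y)$ to a $P$-position $(x',y')$ with $x'<x$ has bounded length. Indeed, for a Nim move $x'=y/\kappa+O(1)$, for the other moves of $\cW_t$ we use \eqref{eq:lip}, and finitely many moves remain. In particular $x'$ is upper. Set
$$q_x=\{(x'-x,\pi(x')-Y(x))\mid x-R\le x'<x,\ x'\text{ upper}\}.$$
Take $R$ so large that $q_x$ records the targets of all these moves, and all upper $x'<x$ with $\pi(x')\ge Y(x)-2C$. Then $q_x$ takes finitely many values.

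If $x$ is upper, $\pi(x)$ is the least $y\ge Y(x)-C$ such that $(x,y)$ has no move to a point recorded in $q_x$. If $x$ is not upper, $Y(x+1)=Y(x)$. So $(q_x,w_x)$ determines $Y(x+1)-Y(x)$ and $q_{x+1}$.

Finally set $F(x)=Y(x)-C$. An integer $y\in[F(x),F(x+1))$ is non-upper if and only if $y=\pi(x')$ for an upper $x'$. Such an $x'$ is at most $x$, because $\pi(x')\ge F(x')$, so it is recorded in $q_{x+1}$. Hence $(q_x,w_x)$ determines $\bw[F(x),F(x+1))$.
\end{proof}

\subsection{The game of a word}
For the converse, we first encode a word in a pair of complementary sequences.

\begin{definition}
Two increasing sequences $(a_n)_{n\ge0}$ and $(b_n)_{n\ge0}$ partitioning $\N$ form a \emph{finite-state pair of slope $\kappa$} if $a_n=n\alpha+O(1)$, $b_n=n\beta+O(1)$, and there are states $s_n$ in a finite set $Q$ such that
\begin{itemize}
\item $b_{n+1}-b_n$ is a function of $s_n$,
\item $s_{n+1}$ is a function of $s_n$ and $a_{n+1}-a_n$.
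\end{itemize}
\end{definition}

\begin{lemma}\label{lem:pair}
Let $\bw$ be $\kappa^c$-self-generating for some integer $c\ge1$. Assume that its letters have rational weights $\ell\ge1$ with
\begin{equation}\label{eq:ell}
\ell(w_0)+\cdots+\ell(w_{n-1})=\kappa n+O(1).
\end{equation}
Then there exists a finite-state pair of slope $\kappa$.
\end{lemma}

\begin{proof}
Let $\rho(n)$ be the largest $j$ with $\ell(w_0)+\cdots+\ell(w_{j-1})\le n$. Then $\rho(n)=n/\kappa+O(1)$, $\rho(0)=0$ and $\rho(n+1)-\rho(n)\in\{0,1\}$. Define tuples $x(n)=(x_0(n),\dots,x_{c-1}(n))$ of letters or empty words by
$$x_0(n)=w_n,\qquad x_{i+1}(n)=\begin{cases}x_i(\rho(n)-1)&\text{if }n\ge1\text{ and }\rho(n)>\rho(n-1),\\ \text{empty}&\text{otherwise.}\end{cases}$$
Then $x_{i+1}(0)\cdots x_{i+1}(n)=x_i(0)\cdots x_i(\rho(n)-1)$. Hence the last components of $x(0),\dots,x(\rho(n)-1)$ spell a prefix of $\bw$ of length $k(n)=n/\kappa^c+O(1)$. The error is bounded in terms of $\kappa$, $c$ and the error in \eqref{eq:ell}, and the latter at most doubles when a prefix is deleted. By Remark~\ref{rem:shift}, we may thus assume
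\begin{equation}\label{eq:ahead}
n<F(k(n))\le n+O(1)\quad\text{for all }n.
\end{equation}

Code the possible tuples by $J$ bits, each bit being written $AB$ or $BA$. Take $N>J$ such that all the $N\ell$ are integers. The \emph{block} of a tuple $x$ is its code followed by $B^{N-J}A^{N\ell(x_0)-J}$. The blocks form a prefix code, and each ends with $A$. Concatenate the blocks of $x(0),x(1),\dots$, and let $(a_n)$ and $(b_n)$ list the positions of the letters $A$ and $B$. The first $n$ blocks contain $Nn$ letters $B$ and $N\kappa n+O(1)$ letters $A$, which gives the required asymptotics.

An automaton reading the gaps $a_{m+1}-a_m$ can decode the blocks. After $Nn$ letters $A$ it has completed exactly $\rho(n)$ of them. It feeds their last components to the transducer of $\bw$, and stores the unused output in a queue. By \eqref{eq:ahead}, the queue is bounded and contains $w_n$ at that moment. The other components of $x(n)$ come from the block, if any, completed during the last $N$ letters $A$. So the automaton knows $x(n)$ once it has reached $a_{Nn-1}$. Since $b_{m+1}$ lies in the block of $x(\lfloor (m+1)/N\rfloor)$, it knows $b_{m+1}-b_m$ once it has reached $a_m$. Let $s_m$ be its state at that moment.
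\end{proof}

An invariant move sees only the difference of two positions, so we shall make the states readable from differences. Other ways of making an invariant game imitate position-dependent rules appear in \cite{Fink,LW1}.

\begin{theorem}\label{the:game}
If there is a finite-state pair of slope $\kappa$, then (i) holds in Theorem~\ref{the:main}.
\end{theorem}

\begin{proof}
\emph{The permutations.} Choose distinct powers of $16$, all at least $16$, denoted by $c_0,\dots,c_3$ and $u_{s,j,i}$ for $s\in Q$, $j\in\{0,1\}$, $i\in\Z/4\Z$. Let $K$ be a larger power of $16$. Define a permutation of $\{0,\dots,K-1\}$ by
$$\pi_*(x)=x+c_j \bmod K\quad\text{for }x\equiv j\pmod 4.$$
For $s\in Q$, let $\pi_s$ agree with $\pi_*$ except at eight \emph{markers}, where
$$\pi_s(u_{s,j,i}+j)=\pi_*(u_{s,j,i+1}+j).$$
A point of the graph of one of these permutations has a \emph{type} $\tau$: it is $(s,j,i)$ for a marker, and $j=x\bmod4$ otherwise. Both coordinates are congruent to $j=j(\tau)$ modulo $4$. Their difference is congruent modulo $K$ to $\sigma_\tau$, where
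$$\sigma_j=c_j,\qquad \sigma_{s,j,i}=c_j+u_{s,j,i+1}-u_{s,j,i}.$$
These numbers have no short relation:
\begin{equation}\label{eq:free}
\textstyle e+\sum_\tau e_\tau\sigma_\tau\equiv0\pmod K,\quad |e|\le4,\quad \sum_\tau|e_\tau|\le6
\end{equation}
forces all the integers $e,e_\tau$ to vanish. Indeed, the coefficient of each power of $16$ has modulus at most $6$, so it is zero. Thus $e=0$, the number $e_{s,j,i}$ does not depend on $i$, and $e_j=-\sum_{s,i}e_{s,j,i}$. A non-zero solution would have $\sum|e_\tau|\ge8$.

\smallskip
\emph{The set $\cP$.} Call $[3+Kb,3+K(b+1))$ the \emph{interval} $b$. For an integer $n_0$ chosen below, define the \emph{tiles}
$$T_n=\{(3+Ka_n+x,\ 3+Kb_n+\pi_{s_n}(x))\mid 0\le x<K\},$$
with $\pi_*$ in place of $\pi_{s_n}$ when $n<n_0$. Let $\cP$ consist of the \emph{seeds} $(0,0)$, $(1,2)$, $(2,1)$, the points of the tiles, called \emph{direct}, and their mirror images, called \emph{mirrored}. A mirrored point keeps the type of its direct image. The set $\cP$ has the form required in (i), and it is the graph of an involution $\pi$.

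Choose $t$ such that every integer is at distance less than $t$ from $\Delta(\cP)$. Put $\cD=\cP-\cP$ and
$$\cM=(\cW_t\cup[0,R]^2)\setminus\cD,$$
where only integer points are meant and $R$ is chosen last. No Nim move lies in $\cD$, and $\cW_t\cap\cD$ is bounded by \eqref{eq:lip}. So the game is of Wythoff type, and no move joins two points of $\cP$. The number $t$, the bound on $\cW_t\cap \cD$ and the constants $C_1,C_2$ below depend only on the squares containing the tiles, and not on $n_0$.

Let $z=(x,y)\notin\cP$. We must find a move from $z$ into $\cP$. By symmetry and the Nim moves, we may assume
\begin{equation}\label{eq:nonim}
x\le y<\pi(x)\quad\text{and}\quad x<\pi(y).
\end{equation}

\smallskip\noindent
{\bf Case 1)} $\kappa x-y\ge C_1$, for a large constant $C_1$. Take $p=(p_1,p_2)\in\cP$ with $|\Delta(p)-\Delta(z)|<t$. Then $x-p_1=(\kappa x-y)/(\kappa-1)+O(1)$. So $z-p$ is an element of $\cW_t$ that is too long to be in $\cD$.

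\smallskip\noindent
{\bf Case 2)} $\kappa x-y<C_1$ and $x$ is large. Then $x$ lies in an interval $a_n$, and $y=\kappa x+O(1)$ lies in an interval $b\le b_n$. Define $m<n$ by $b_m<b\le b_{m+1}$. Every $q\in T_m$ satisfies $q\le z$ and $|z-q|\le C_2$. Fix $n_0$ so that every point of $\cP$ within $C_2$ of a tile of index at least $n_0$ is direct. As $x$ is large, $m\ge n_0$. We claim that $z-q\notin\cD$ for some marker $q$ of $T_m$, which gives a move as soon as $R\ge C_2$.

Suppose not. For each of the eight markers $q$, write $z-q=p-p'$ with $p,p'\in\cP$. Then
$$\Delta(z)=\Delta(q)+\Delta(p)-\Delta(p').$$
Modulo $K$, each term on the right is some $\pm\sigma_\tau$, or is $0$ or $\pm1$ for a seed. By \eqref{eq:free}, the eight resulting formal expressions are identical. They involve at most three types. So for $j=0$ and for $j=1$ there is a marker $q_j$, of a type $(s_m,j,i)$, whose own term is cancelled. This can happen in two ways.

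\emph{Situation 1: for one of the two markers $q=q_j$, the point $p'$ is direct and has the type of $q$.} Then $p'\in T_{m'}$ with $m'\ge n_0$ and $s_{m'}=s_m$, and
$$p=z+K(a_{m'}-a_m,\ b_{m'}-b_m)$$
is direct. Since $b_{m'+1}-b_{m'}=b_{m+1}-b_m$, the second coordinate of $p$ lies in an interval of index in $(b_{m'},b_{m'+1}]$. Hence $p\in T_{m'+1}$ and $b=b_{m+1}$. Now $\pi(y)$ lies in the interval $a_{m+1}$, so \eqref{eq:nonim} gives $n=m+1$. The first coordinate of $p$ shows that $a_{m'+1}-a_{m'}=a_{m+1}-a_m$, whence $s_{m'+1}=s_n$. Translating back gives $z\in T_n$, a contradiction.

\emph{Situation 2: for both markers $q_j$, the point $p$ is mirrored and has the type of $q_j$.} Then $p'$ is mirrored too. If $\tau$ is its type, the common expression reduces to $\sigma_\tau$, so $\tau$ does not depend on $j$. The first coordinates in $z=q_j+p-p'$ give $x\equiv3+2j-j(\tau)\pmod4$ for both $j=0$ and $j=1$. This is impossible.

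\smallskip\noindent
{\bf Case 3)} Finitely many positions remain. For each of them we find a seed $q\le z$ with $z-q\notin\cD$, and then we take $R$ large enough.

By \eqref{eq:free}, two distinct points of $\cP$ with the same value of $\Delta$ are non-seed points of the same type. So $(1,1)$ and $(3,3)$ are not in $\cD$, and from these two positions we move to $(0,0)$. For any other $z$, \eqref{eq:nonim} gives $x\ge3$, so all the seeds are below $z$.

Except for $(1,2)$ and $(2,1)$, all the points of $\cP$ have $\Delta\equiv0\pmod4$. Hence no vector of $\cD\cap\N^2$ has $\Delta\equiv2\pmod 4$. If $\Delta(z)\equiv1,2,3$, we move to $(2,1)$, $(0,0)$, $(1,2)$ respectively. If $\Delta(z)\equiv0$, we move to $(1,2)$. Indeed, a vector of $\cD\cap\N^2$ with $\Delta\equiv3$ is either $(2,1)$ or $p-(1,2)$ with $p\in\cP$, while $z\ne(3,3)$ and $z\notin\cP$.
\end{proof}

\section{The arithmetic obstruction}\label{sec:4}

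We observe the word near the positions $\kappa^i\xi$, for a random $\xi$, and regard $i$ as time. Bounded discrepancy allows one to recover certain real numbers exactly from the past of this process. For a process with finitely many states, this restricts $\kappa$ severely.

\begin{theorem}\label{the:rigid}
In Theorem~\ref{the:main}, (iii) implies (iv).
\end{theorem}

\begin{proof}
\emph{The process.} Put $e(n)=F(n)-\kappa n$, a bounded sequence. For $i\in\Z$ and large real $\xi$, let
$$n_i=\lfloor\kappa^i\xi\rfloor,\qquad\theta_i=\{\kappa^i\xi\},\qquad d_i=n_i-F(n_{i-1}),$$
$$u_i=\kappa\theta_{i-1}-\theta_i=n_i-\kappa n_{i-1}=d_i+e(n_{i-1}).$$
The integers $d_i$ are bounded. If $\kappa$ is algebraic, with minimal polynomial $p(X)=\sum_{k=0}^dp_kX^k$ over $\Z$, let
$$O_i=\sum_kp_kn_{i+k}=-\sum_kp_k\theta_{i+k},$$
which is also a bounded integer. If $\kappa$ is transcendental, let $O_i=0$. For a large constant $R$, the tuple
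$$S_i=\bigl(q_{n_i-R},\ \bw[n_i-R,n_i+R),\ d_i,\ O_i\bigr)$$
ranges over a finite set $\mathcal S$.

We have $F(n_{i-1}+x)=n_i+\kappa x+O(1)$. So, for $R$ large and any $l\ge R$, the data $S_{i-1}$, $S_i$ and $\bw[n_{i-1}-R,n_{i-1}+l)$ determine $\bw[n_i-R,n_i+l+1)$. Iterating, for each $J$ there is $k$ such that $S_{i-k},\dots,S_{i-1}$ determine $\bw[n_{i-1}-R,n_{i-1}+J)$. They therefore determine $e(n_{i-1}+x)-e(n_{i-1})$ for $0\le x<J$. Setting
$$E_{i,J}=\frac1J\sum_{x=0}^{J-1}e(n_{i-1}+x),$$
we obtain a function $\Phi_J$ such that, for all large $\xi$,
\begin{equation}\label{eq:past}
u_i-E_{i,J}=\Phi_J(S_{i-k},\dots,S_i).
\end{equation}

Give $\xi$ the law $d\xi/(\xi\log X)$ on $[1,X]$, defining the variables arbitrarily for small $\xi$. The countable family $(S_i,\theta_i,E_{i,J})_{i,J}$ lives in a product of compact spaces. Let $X\to\infty$ along a subsequence on which its law converges weakly. From now on we work with the limit law. It is stationary in $i$, since the shift corresponds to $\xi\mapsto\kappa\xi$. The identity \eqref{eq:past} and the expressions of $u_i$ and $O_i$ in terms of the $\theta_i$ are closed conditions, so they hold almost surely.

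Let $E_i=\limsup_JE_{i,J}$, and let $\cE$ be generated by all the $E_i$. By \eqref{eq:past},
\begin{equation}\label{eq:meas}
u_i\text{ is measurable with respect to }(S_{\le i},\cE).
\end{equation}

\smallskip
\emph{Equidistribution.} We claim that if $1,\kappa,\dots,\kappa^a$ are rationally independent, then $(\theta_0,\dots,\theta_a)$ is uniform on $[0,1]^{a+1}$ and independent of $\cE$.

Before the limit, a non-trivial character $\psi$ of $(\theta_0,\dots,\theta_a)$ equals $\exp(2\pi\sqrt{-1}\,s\xi)$ with $s\neq0$. The translation $\xi\mapsto\xi+1/(2|s|)$ changes the law of $\xi$ by $o(1)$ in total variation, and it changes $\psi$ into $-\psi$. For fixed $i$, it moves $n_{i-1}$ by a bounded amount, so it changes $E_{i,J}$ by $O(1/J)$. Hence, if $g$ is a fixed bounded Lipschitz function of finitely many of the variables $\max_{J_0\le J\le J_1}E_{i,J}$, the expectation of $\psi g$ in the limit law is $O(1/J_0)$, uniformly in $J_1$. Letting $J_1\to\infty$ and then $J_0\to\infty$ gives $\mathbb E[\psi\mid\cE]=0$. This proves the claim.

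\smallskip\noindent
{\bf Case 1)} Suppose that $\kappa$ is transcendental. Fix an integer $m$ and let $U_i=\lfloor mu_i\rfloor$. Given $\theta_0$ and $\cE$, the vector $(u_1,\dots,u_a)$ is the image of a uniform point of the unit cube under a volume-preserving map. Therefore
$$H(U_1,\dots,U_a\mid\cE)\ge a\log m.$$
By \eqref{eq:meas}, there is $k$ with $H(U_0\mid S_{[-k,0]},\cE)\le1$. So the same entropy is at most $(a+k)\log|\mathcal S|+a$. Letting $a\to\infty$ gives $\log m\le\log|\mathcal S|+1$ for every $m$, which is absurd.

\smallskip\noindent
{\bf Case 2)} Suppose that $p$ has a root $\mu\ne\kappa$ with $|\mu|>1$. Write $p(X)=(X-\mu)\sum_{k<d}c_kX^k$ and set $z_i=-\sum_kc_k\theta_{i+k}$. Then $z_i$ is bounded and $z_{i+1}=\mu z_i+O_i$. For $b>d$, consider $Z=\lfloor|\mu|^b\operatorname{Re}z_0\rfloor$. It has three properties.

First, $\sum c_kX^k$ is divisible by $X-\kappa$, so $z_0$ is a linear combination of $u_1,\dots,u_{d-1}$. By \eqref{eq:meas}, $Z$ is measurable with respect to $(S_{<d},\cE)$.

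Second, $z_0=\mu^{-b}z_b-\sum_{0\le i<b}\mu^{-i-1}O_i$. So $S_{[0,b)}$ leaves a bounded number of values for $Z$.

Third, the coefficient of $\theta_{d-1}$ in $\operatorname{Re}z_0$ is the non-zero integer $-p_d$. By the claim, $\operatorname{Re}z_0$ has density at most $1$ given $\cE$, so $H(Z\mid\cE)\ge b\log|\mu|$.

With $h$ as in \eqref{eq:h}, these properties give
\begin{align*}
H(S_{[0,b)}\mid\cE)+O(1)&\ge H(Z\mid\cE)+H(S_{[0,b)}\mid Z,\cE)\\
&\ge b\log|\mu|+H(S_{[d,b)}\mid S_{<d},\cE)=b\log|\mu|+(b-d)h.
\end{align*}
Dividing by $b$ and letting $b\to\infty$ yields $h\ge h+\log|\mu|$, a contradiction.
\end{proof}

\section{Constructing self-generating words}\label{sec:5}

By Lemma~\ref{lem:pair} and Theorem~\ref{the:game}, the next result completes the proof of Theorem~\ref{the:main}.

\begin{theorem}\label{the:exist}
If $\kappa$ satisfies (iv), then for some $c\ge1$ there is a $\kappa^c$-self-generating word with rational weights $\ell\ge1$ satisfying \eqref{eq:ell}.
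\end{theorem}

The word will code a discrete line that is repeatedly expanded and rounded. Conjugates inside the unit circle damp the rounding errors. Conjugates on the circle do not, and the transducer must then estimate the accumulated error and correct it. We first state the result that makes this possible.

\subsection{Observers}
Let $F:\N_{>0}\to\N$ satisfy $F(1)\ge5$ and $4\le F(j+1)-F(j)\le\Lambda$. The \emph{children} of the position $j$ are the integers in $[F(j),F(j+1))$, and the \emph{generation} $g$ is $G_g=[F^g(1),F^{g+1}(1))$. Let $L$ be a real square matrix with algebraic entries, with $\|L\|\le1$ for some norm. Each position $n$ carries a hidden vector $y(n)$. Only its \emph{labels}
$$h(n)=y(n)-y(n-1),\qquad v(n)=y(n)-Ly(\text{parent of }n)$$
are visible, when defined. They belong to a fixed finite set $\mathcal Z$ of vectors with algebraic entries.

An \emph{observer} is a finite automaton that writes on each position an auxiliary letter from a finite alphabet. On $G_0$ these letters are fixed in advance, the first position being marked. At step $j=1,2,\dots$, the observer reads the letters and labels of $j$ and $j+1$ and the labels of the children of $j$. It then writes the letters of these children.

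\begin{proposition}\label{pro:obs}
Given $\Lambda$, $L$, $\mathcal Z$ and $0<\varepsilon<1$, there is an observer whose letter at $n$ specifies a vector $\hat y(n)$ with the following property. If $\|y\|\le\varepsilon$ on $G_0$, and $\|y\|\le1$ on the generations preceding that of $n$, then $\|y(n)-\hat y(n)\|\le2\varepsilon$.
\end{proposition}

Neither the statement nor its proof involves positions beyond the siblings of $n$. So it may be applied while $F$ and $y$ are being constructed.

\begin{proof}[Proof of Theorem~\ref{the:exist}]
For rational $\kappa$, use Example~\ref{exa:rat} with $\ell=\kappa$. Let $\kappa$ have degree $d\ge2$, and choose $c$ with $\lambda=\kappa^c\ge6$. Number the coordinates of $\R^d$ from $0$, and put $f=(1,\kappa,\dots,\kappa^{d-1})$. Let $M$ be the $c$-th power of the companion matrix of $\kappa$, so that $Mf=\lambda f$. Let $q\ge1$ be an integer such that $qM$ is integral.

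The map $\Pi V=(V_i-\kappa^iV_0)_{1\le i<d}$ has kernel $\R f$, so $\Pi M=L\Pi$ for a matrix $L$ over $\Q(\kappa)$. This matrix is diagonalizable over $\mathbb C$, and its eigenvalues are the $c$-th powers of the other conjugates of $\kappa$. By (iv), $\|L\|\le1$ for some norm. Fix $0<\varepsilon<1/3$ so that $\|\Pi V\|\le3\varepsilon$ implies
\begin{equation}\label{eq:eps}
|(MV)_0-\lambda V_0|\le\tfrac12\quad\text{and}\quad|V_1-\kappa V_0|\le\tfrac12(\kappa-1).
\end{equation}
Let $\langle V\rangle$ be obtained by rounding each coordinate down to a multiple of $1/N$. Choose $N$ so that $\|\Pi(V-\langle V\rangle)\|\le\varepsilon$ for all $V$.

We define vectors $V(n)$ with $V_0(n)=n$, and we put $y(n)=\Pi V(n)$ and $F(j)=\lceil(MV(j))_0\rceil$. Start with $V(n)=\langle nf\rangle$, first for $n=1$ and then for all $0\le n<F(1)$. For a child $n$ of $j$, set
\begin{equation}\label{eq:rec}
V(n)=\bigl\langle MV(j)+\bigl(n-(MV(j))_0\bigr)f-(0,L\hat y(j))\bigr\rangle.
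\end{equation}
Here $\hat y$ is given by Proposition~\ref{pro:obs}, with $\Lambda=\lambda+2$ and
$$\mathcal Z=\{\Pi U\mid U\in\tfrac1{qN}\Z^d,\ 0\le U_0\le\Lambda,\ \|\Pi U\|\le2\}.$$

We check by induction that $\|y(n)\|\le3\varepsilon$. Assume this for $n<F(j)$. By \eqref{eq:eps}, $\lambda-2<F(j+1)-F(j)<\lambda+2$. By \eqref{eq:rec}, each child $n$ of $j$ satisfies
$$\|y(n)\|\le\|L(y(j)-\hat y(j))\|+\varepsilon\le3\varepsilon.$$
Its labels are the images under $\Pi$ of $V(n)-V(n-1)$ and $V(n)-MV(j)$, so they lie in $\mathcal Z$. This completes the induction.

Let the letter $w_n$ consist of these two differences (when defined), the class of $V(n)$ modulo $q\Z^d$, and the auxiliary letter; put $w_0=w_1$. The alphabet is finite. The letter $w_j$ determines $MV(j)$ modulo $\Z^d$. Together with $w_{j+1}$, it thus determines the number of children of $j$ and, by \eqref{eq:rec}, the vectors $V(n)-MV(j)$ for these children. Their other data follow from the last letter written and the state of the observer. Hence a finite transducer can write the children of $j$ upon reading $w_{j+1}$, and $\bw$ is $\lambda$-self-generating. By \eqref{eq:eps}, the weights $\ell(w_n)=V_1(n)-V_1(n-1)$ are at least $1$ and satisfy \eqref{eq:ell}.
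\end{proof}

\begin{remark}
If no conjugate lies on the unit circle, we may take $\|L\|<1$. Then $\hat y=0$ suffices for large $N$, and Proposition~\ref{pro:obs} is not needed.
\end{remark}

\subsection{Programming an observer}
Since the generations grow, an observer can imitate a parallel computer with unbounded memory.

\smallskip\noindent
{\bf Tracks.} A \emph{track} is a map from the current generation to $\{0,1,\square\}$, where $\square$ is a blank. The auxiliary letters hold a fixed number of tracks, called \emph{registers}. The \emph{heirs} of a position are itself, its first child, the first child of that child, and so on. By default, a track passes to the next generation by giving each symbol to the first child and $\square$ to the other children. We regard the result as the same track. The mark on the first position is passed on likewise. So the observer can have a finite control that executes one instruction per generation. We use two kinds of instruction.
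\begin{itemize}
\item \emph{Scan.} A finite automaton reads the generation from left to right, rewrites some registers, and hands its final state to the control.
\item \emph{Pair.} Given tracks $X,Y$, write a four-bit code of $(X(j+1),Y(j+1))$ on the first four children of each position $j$, and $\square$ on the others. The last position of the generation receives the code of the first one.
\end{itemize}
A pair can be undone at any later time by two scans. Its non-blank symbols come in groups of four, and the group written by $j$ starts at the heir of $j$. The first scan memorizes the last group. The second writes, at the start of each group, the symbols coded by the cyclically preceding group. This restores $X$ and $Y$.

A pair is itself a single track. So a register can hold nested lists of tracks, the blank track being the empty list. Pushing, popping, testing for emptiness and copying a whole list take a bounded number of instructions. Ordinary bits are stored as constant tracks. Using lists as tapes, we can simulate any Turing machine and keep arrays of tracks, with polynomial overhead.

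Suppose that $B$ tracks hold a $B$-bit number at the heir of each position of some generation. The following operations then take a number of instructions polynomial in $B$.
\begin{itemize}
\item[(a)] \emph{Apply a polynomial-time function at every position.} Build a Boolean circuit for it, and evaluate each gate by a scan.
\item[(b)] \emph{Compute all prefix sums modulo $2^B$, and read off the total.} Treat the bits from the lowest, with one scan each. At each position, add the current bit and the incoming carry to the parity held by the automaton. The result is at most $3$; its low bit is the output and the new parity, and its high bit is the carry for the next scan.
\item[(c)] \emph{Give each number to all the descendants of its position.} Copy every symbol over the blanks to its right.
\end{itemize}

\smallskip\noindent
{\bf Processes.} We run processes numbered $r=0,1,2,\dots$, all with the same program. Keep a binary counter as the list of its maximal runs of equal digits, starting from the least significant one, each run being a list of digits. This is the segmented representation of \cite[Chap.~9]{Oka}. The digit of rank $r$ carries the whole memory of process $r$.

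To increment the counter, relabel the initial run of ones, if any, as zeros. Then detach the next digit and turn it into a one, creating it if necessary. If this empties its run, push it onto the following run of ones. This takes a bounded number of instructions. The detached digit has rank $r$, the $2$-adic valuation of the new value $t$, and we let process $r$ execute one step. We call all this the \emph{round} $t$. After padding, it starts at generation $tT$, for a constant $T$. Process $r$ makes one step every $2^{r+1}$ rounds.

\smallskip\noindent
{\bf Dates of birth.} The \emph{birth} $\gamma(n)$ of $n$ is the earliest generation containing a position of which $n$ is an heir. A position that is not a first child receives a \emph{record} of bounded size, which is copied to all its heirs. The record contains $\gamma$ modulo $2T$, and further data specified below.

The higher digits of $\gamma$ are stored as follows. Let $g_r(t)$ be the sum modulo $2$ of the digits of ranks $r$ and $r+1$ of $t$. This Gray code digit changes exactly in the rounds given to process $r$. The digit of rank $r$ carries $g_r$ and an extra track $\Gamma_r$, initially blank. In each such round $t$, we write $g_r(t-1)$ at the heirs of $G_{tT}$ where $\Gamma_r$ is blank. Let $\gamma\ge1$ and $t_0=\lceil\gamma/T\rceil$. From round $t_0$ on, $\Gamma_r$ shows $g_r(t_0-1)$ at a position of birth $\gamma$, where a blank is read as the current value of $g_r$. The parity of $t_0-1$ is given by the record. So the record and $\Gamma_0,\dots,\Gamma_{k-1}$ determine $\gamma$ modulo $2^kT$.

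Finally, each round starts by copying the labels and records of $G_{tT}$ into registers. A process can then take a \emph{snapshot}, that is, a private copy of these registers and of the updated counter with all it carries, in a bounded number of instructions. The labels of $G_0$ are kept permanently. All these tasks are included in $T$.

\subsection{Proof of Proposition~\ref{pro:obs}}
Let $n\in G_g$ and $m\le g$. Let $n_k$ be the ancestor of $n$ in $G_{g-k}$, and let $o_k$ be the first position of that generation. Then
\begin{equation}\label{eq:branch}
y(n)=L^my(n_m)+\sum_{k<m}L^kv(n_k).
\end{equation}
We need to approximate this sum in time polynomial in $\log m$. To do so, we turn it into a prefix sum along $G_g$.

\smallskip
\emph{A discrete Stokes formula.} Let $\eta=4^{-r}$. For $z\in\mathcal Z$, let $[z]_k$ be a vector with coordinates in $\eta\Z$ that is within $O(\eta)$ of $L^kz$. Since $\|L\|\le1$, a fixed algorithm based on repeated squaring computes such a vector in time polynomial in $r+\log(k+1)$. For a position $u$ that is not the first of its generation, put
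$$c_k(u)=\sum_{F(u-1)<x\le F(u)}[h(x)]_k-[h(u)]_{k+1}-[v(F(u))]_k+[v(F(u-1))]_k.$$
Without rounding this expression vanishes, so $c_k(u)=O(\eta)$. Let $R_k=\sum_{o_k<x\le n_k}[h(x)]_k$. When we sum over $u$, the terms in $v$ telescope exactly. Since $v(n_k)=v(F(n_{k+1}))+\sum_{F(n_{k+1})<x\le n_k}h(x)$, we get
$$\sum_{o_{k+1}<u\le n_{k+1}}c_k(u)=R_k-R_{k+1}-L^kv(n_k)+[v(o_k)]_k+O(\eta).$$
Summing over $k$ gives
\begin{equation}\label{eq:stokes}
\sum_{k<m}L^kv(n_k)=R_0-R_m+\sum_{k<m}[v(o_k)]_k-\sum_{k<m}\ \sum_{o_{k+1}<u\le n_{k+1}}c_k(u)+O(m\eta).
\end{equation}

Let the record of the second child $F(u)+1$ contain the labels that occur in $c_k(u)$. If $u$ is the first of its generation, let it contain this fact and $v(F(u))$ instead. Call the heir of $F(u)+1$ in $G_g$ the \emph{station} of $u$. Distinct positions have distinct stations, and the station of $u\in G_{g-k-1}$ has birth $g-k$. It lies to the left of $n$ if $u<n_{k+1}$, and to its right if $u>n_{k+1}$. At the cost of another $O(m\eta)$, the double sum in \eqref{eq:stokes} is therefore a prefix sum, up to $n$, over the stations born after generation $g-m$. The sum of the $[v(o_k)]_k$ is a total over the stations of the positions $o_1,\dots,o_m$.

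\smallskip
\emph{The job of process $r$.} This process repeats the following job forever. It takes a snapshot, at some generation $g$, and finds $r$ as the rank of the lowest non-zero digit. From the snapshot it extracts the last completed result of process $r+1$. Such a result consists of an estimate $\tilde y$ of $y$ on a generation $g'\le g$, the labels $h$ on $G_{g'}$, and $g'$ modulo $4^{r+1}T$. If there is none yet, it uses the default result $g'=0$, $\tilde y=0$.

Put $m=g-g'$, and assume for the moment that $m<4^r$. Then $m$ is known. The positions born after $g'$ are those that are blank in the extracted tracks. Their ages $g-\gamma$ are found from their records and $\Gamma_0,\dots,\Gamma_{2r-1}$. By (a), (b) and (c), the process evaluates the right-hand side of \eqref{eq:stokes} for all $n\in G_g$ at once. It works with integer multiples of $\eta$, reduces these integers modulo $2^{3r}$, and takes the residues of least modulus. It adds $L^m\tilde y(n_m)$, rounded within $O(\eta)$. This is its estimate of $y$ on $G_g$.

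A job takes at most $p(r)$ steps, for a polynomial $p$. So the last result of process $r$, possibly the default one, always concerns a generation at most
$$m_r=2^{r+3}p(r)T$$
before the current one. For large $r$ we do have $m\le m_{r+1}<4^r$. If $\|y\|\le1$ up to generation $g$, then by \eqref{eq:branch} the vector computed modulo $2^{3r}$ has norm at most $2+O(m\eta)$. So for large $r$ the reduction loses nothing. By \eqref{eq:branch} and $\|L\|\le1$, the error of the new estimate exceeds that of $\tilde y$ by at most $Cm_{r+1}4^{-r}$, with $C$ independent of $r$.

The series $\sum_rCm_{r+1}4^{-r}$ converges. Choose $r_0$ so large that the above holds for all $r\ge r_0$ and that the tail from $r_0$ is at most $\varepsilon$. Every result derives from a default result, of error at most $\varepsilon$, through a finite chain of processes of decreasing rank. Hence every result of process $r_0$ has error at most $2\varepsilon$. The processes of lower rank play no role.

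\smallskip
\emph{The output.} A result of process $r_0$ has a bounded number of bits per position. Let each job end by displaying these bits in a register, one after the other, using (c). The observer recognizes the steps of process $r_0$ by counting rounds modulo $2^{r_0+1}$, and it collects the bits in the auxiliary letters, which pass them to all children. It also keeps, in each letter, the labels $v$ of the last $m_{r_0}$ ancestors, and it counts the generations since the last two snapshots of process $r_0$. All this is a finite amount of data. If the last result $\tilde y$ is $m\le m_{r_0}$ generations old, it sets
$$\hat y(n)=L^m\tilde y(n_m)+\sum_{k<m}L^kv(n_k).$$
By \eqref{eq:branch}, $\|y(n)-\hat y(n)\|\le2\varepsilon$. \qed

\section{Being quadratic is neither necessary nor sufficient}\label{sec:6}

Since $\kappa=1/(\alpha-1)$, condition (iv) says that $\alpha$ is algebraic and that its other conjugates $\alpha'$ satisfy $|\alpha'-1|\ge1$.

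\subsection{Slopes that occur}
The Tribonacci constant, the plastic number and Lehmer's number are slopes of games of Wythoff type, in the sense of Theorem~\ref{the:main}. So is $(1+\sqrt7)/2$, which is not an algebraic integer. As there are Pisot numbers of every degree, every degree occurs on two heaps.

\subsection{Slopes that do not occur}
For $\alpha=1+1/\sqrt2$ we have $\kappa=\sqrt2$. The corresponding Beatty pair comes from an invariant game by \cite{LHF}, but no game of Wythoff type follows it within a bounded error. The same holds for every transcendental $\alpha$. For $\alpha=2^{1/k}$ with $k\ge2$, the condition reads $2^{1/k}\ge2\cos(2\pi/k)$. So there is a game for $2\le k\le6$, and none for $k\ge7$.

\begin{remark}
In our construction, both $t$ and the number of modified moves are very large, and we do not determine the least possible $t$ for a given slope. In particular, we leave open whether every $\kappa$ satisfying (iv) and smaller than the golden ratio can be obtained with $t=1$.
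\end{remark}

\end{document}
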